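\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\newcommand{\CC}{\mathbf C}
\newcommand{\NN}{\mathbf N}
\newcommand{\BB}{\mathbf B}
\newcommand{\PP}{\mathbf P}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\oh}{\mathcal O}
\newcommand{\fg}{\mathfrak g}
\newcommand{\M}{\overline M}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Proj}{Proj}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[Rational curves on $N(3;2,3)$ via a blow-up]
{Rational curves on the space of determinantal nets of conics via a blow-up of $\PP^7$}
\author{Claude}
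\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tj\o tta's determination of the instanton numbers of the Calabi-Yau linear section of $\NN$, the space of determinantal nets of conics. A $\PP^1$-bundle over $\NN$ is the blow-up of $\PP^7$ along $\PP^2\times\PP^2$. This turns the line invariants of $\NN$ into products of classes on $\PP^2\times\PP^2$, and the Picard-Fuchs operator follows by hand, without localization. The same blow-up shows that the Hilbert scheme of conics on $\NN$ is a transversal union of two smooth schemes.
\end{abstract}
\maketitle

\section*{Introduction}

Mirror symmetry predicts that the rational curves on a Calabi-Yau threefold of Picard rank one are counted by the solutions of a differential equation of order four. For the quintic, the prediction was made in \cite{CdOGP} and proved in \cite{G}. For a complete intersection, the quantum Lefschetz principle removes the need for a mirror, provided that one knows the quantum cohomology of the ambient variety.

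Tj\o tta \cite{T} applied this principle to the sixfold $\NN=N(3;2,3)$ of determinantal nets of conics, which is neither toric nor homogeneous. Three hyperplanes cut out a Calabi-Yau threefold $X\subseteq\NN$ of degree $57$, and the main result of \cite{T} is the determination of all instanton numbers $n_d$ of $X$. The proof uses a presentation of the Chow ring of $\NN$, fifteen integrals evaluated by Bott's formula, a solution of the WDVV equations, and an elimination in a system of rank $13$. Each of these steps is done by computer.

Other approaches have appeared since. Meng \cite{Me} computed the quantum cohomology of $\NN$ from the classes of its Bia\l ynicki-Birula cells, explicit counts of lines, and associativity. Inoue, Ito and Miura \cite{IIM} treat $X$ by the abelian/nonabelian correspondence for a Grassmannian, and find the operator from the coefficients of the resulting series by an ansatz. Webb \cite{W} proved that correspondence for a class of quotients which includes $\NN$ itself.

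\bigskip

Our proof uses a single geometric fact: the $\PP^1$-bundle associated with the universal rank two bundle on $\NN$ is the blow-up of $\PP^7$ along a projected Segre variety $\Sigma\simeq\PP^2\times\PP^2$. The fibres of the exceptional divisor are planes in $\NN$, and every line of $\NN$ lies in exactly one of them. Two points of a plane span a line, so all two-point line invariants are given by one formula,
\[
\langle x,y\rangle_1=\int_\Sigma\varphi(x)\varphi(y),
\]
where $\varphi$ is integration over the planes. A few lines of algebra then give the one conic invariant that is needed, and a pair of second order equations whose resultant is the Picard-Fuchs operator of $X$. We use no torus action, no mirror theorem for quotients, and no machine computation. The only results of Gromov-Witten theory that enter are its axioms and the two general theorems of Section~\ref{s:quantum}, on which \cite{T} also relies.

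Several ingredients are known. The blow-up is due to Iliev and Manivel \cite{IM}, and was used for the derived category in \cite{MM}, following a suggestion of Kuznetsov. We prove it directly from the definition of $\NN$. The description of the lines by the normal bundle of $\Sigma$, and the involution of Section~\ref{s:cohomology}, appear in \cite{Me}. The formula above is in the spirit of the ``quantum equals classical'' principle of \cite{BKT}. That associativity determines the conic invariant was observed in \cite{T} and \cite{Me}, and the twist of Section~\ref{s:quantum} goes back to \cite{BvS}.

Sections~\ref{s:N} and \ref{s:lines} treat the geometry of $\NN$ and of its lines. The main result, Theorem~\ref{t:main}, is proved in Section~\ref{s:qdm}. Section~\ref{s:conics} is not needed for it. There we reprove the description in \cite{T} of the Hilbert scheme of conics, together with the smoothness and transversality which were left there as an expectation. The counts in \cite{T} on two further threefolds, cut out by non-decomposable bundles, are not treated here.

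\bigskip

\noindent{\bf Notation.} We work over $\CC$. Cohomology has rational coefficients, and $A^k=H^{2k}$. We write $\PP(W)$ for the space of lines in $W$, and omit pullbacks from the notation. The genus zero Gromov-Witten invariants of degree $d$ are denoted by $\langle\,\cdots\rangle_d$. The small quantum product is written $x*y$, while $xy$ and $x^2$ are cup products.

\section{Quantum $\mathcal D$-modules and hyperplane sections}\label{s:quantum}

This section states the two general theorems that we quote. Let $M$ be a smooth projective variety with $H^2(M,\ZZ)=\ZZ p$ and $p$ very ample. Put $D=q\frac{d}{dq}$, so that $Dq^{p+d}=(p+d)q^{p+d}$ and, as operators, $Dq=q(D+1)$.

\subsection{Flat sections}
For $\gamma\in A^*(M)$ let
\[
y_\gamma=q^p\Bigl(\gamma+\sum_{d>0}q^d\,e_{1*}\frac{e_2^*\gamma}{1-\psi_1}\Bigr).
\]
Here $e_1,e_2$ are the evaluation maps of $\M_{0,2}(M,d)$, $\psi_1$ is the cotangent class at the first point, and $e_{1*}$ is taken with the virtual class. We extend $\gamma\mapsto y_\gamma$ linearly over $\QQ[q]$. The series $J_M=y_1$ is the small $J$-function, with $\hbar=1$.

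\begin{thm}[\cite{G}, {\cite[Chapter 10]{CK}}]\label{t:qde}
$Dy_\gamma=y_{p*\gamma}$ for all $\gamma$.
\end{thm}

\subsection{The quantum Lefschetz theorem}
Suppose that $\dim M=6$ and $c_1(M)=3p$, and let $X$ be a smooth intersection of three hyperplane sections. By the Lefschetz theorem and Poincar\'e duality, $A^*(X)=\QQ[p]/(p^4)$. Let $N_d$ be the degree of $[\M_{0,0}(X,d)]^{\rm vir}$. The \emph{instanton numbers} $n_d$ are defined by $N_d=\sum_{k\mid d}k^{-3}n_{d/k}$. By the string and divisor axioms,
\begin{equation}\label{e:JX}
J_X(Q)=Q^p\Bigl(1+\frac{p^2}{\deg X}\sum_{d>0}dN_dQ^d\Bigr)\pmod{p^3}.
\end{equation}
The \emph{twist} of a series $y=\sum_{d\ge0}c_d\,q^{p+d}$, with $c_d\in A^*(M)$, is
\[
\widehat y=\sum_{d\ge0}\ \prod_{k=1}^d(p+k)^3\,c_d|_X\ q^{p+d}.
\]
It follows from the definition that
\begin{equation}\label{e:twist}
\widehat{Dy}=D\widehat y,\qquad \widehat{qy}=D^3q\,\widehat y.
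\end{equation}

\begin{thm}[\cite{CG} with \cite{KKP}; see also \cite{L}]\label{t:ql}
Write $\widehat{J_M}=q^p\sum_{j=0}^3I_jp^j$ with $I_j\in\QQ[[q]]$. Then $\widehat{J_M}/I_0=J_X(Q)$, where $Q=q\exp(I_1/I_0)$.
\end{thm}

\section{The space of determinantal nets}\label{s:N}

We recall the definition of $\NN$, construct the blow-up, and read off the part of the cohomology of $\NN$ that we need.

\subsection{The quotient construction}
Let $U$, $E$, $F$ be vector spaces of dimensions $3$, $3$, $2$. A $3\times2$ matrix of linear forms on $U$ is the same as a pencil, that is, a linear map $F\to\Hom(U,E)$, $f\mapsto v_f$. It is \emph{stable} if
\begin{enumerate}
\item[i)] $v_f$ has rank at least $2$ for every $f\ne0$, and
\item[ii)] the images of the $v_f$ span $E$.
\end{enumerate}
The variety $\NN$ is the quotient of the set of stable pencils by $GL(E)\times GL(F)$, which acts freely modulo scalars. We use the following basic facts about this construction \cite{EPS,K}; see also \cite[Section 3]{MM}. The variety $\NN$ is smooth and projective of dimension $6$. It carries a universal pencil $\cF\otimes U\to\cE$, normalized so that $\det\cE\simeq\det\cF=:\oh(-p)$. The $2\times2$ minors embed $\NN$ in the Grassmannian of nets of conics, with $\cE$ as tautological subbundle, so $p$ is very ample.

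\subsection{The blow-up}
Let $\fg=\End(U)/\CC\cdot1$, so that $\PP(\fg)=\PP^7$. The endomorphisms $k\otimes\lambda$ of rank one form the Segre variety $\PP(U)\times\PP(U^\vee)$. The identity is not a sum of two of them. Hence the Segre variety projects isomorphically to a smooth fourfold $\Sigma\subseteq\PP^7$ of degree $6$. Its normal space at $[k\otimes\lambda]$ is
\begin{equation}\label{e:normal}
\Hom(\ker\lambda,\,U/\CC k)\big/\CC\cdot1,
\end{equation}
where $1$ is the map induced by the identity of $U$.

Let $\pi\colon\BB=\PP(\cF)\to\NN$, and let $\oh(-h)\subseteq\cF$ be the tautological line bundle on $\BB$.

\begin{prop}\label{p:blowup}
The bundle $\cF$ is a subbundle of $\fg\otimes\oh_\NN$, and the induced map $\mu\colon\BB\to\PP^7$ is the blow-up of $\Sigma$. The exceptional divisor $\Delta$ has class $3h-p$.
\end{prop}

\begin{proof}
For a basis $f,f'$ of $F$, consider the class of $\adj(v_f)v_{f'}/(f\wedge f')$ in $\fg$, where $\adj$ is the adjugate. Since $\adj(v_f)v_f$ is a scalar, this class does not depend on $f'$. It is linear in $f$. Indeed, write $v_f=sv+tw$ and $\adj(v_f)=s^2A_0+stA_1+t^2A_2$. Modulo scalars we have
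\[
A_0v\equiv A_0w+A_1v\equiv A_1w+A_2v\equiv A_2w\equiv0,
\]
so the class is that of $sA_0w-tA_2v$. As $\det\cE\simeq\det\cF$, we obtain a map $\cF\to\fg\otimes\oh_\NN$.

A point of $\BB$ is a stable pair $(v,w)$, up to $GL(E)$, scaling of $v$ and $w$, and $w\mapsto w+tv$. Its image is $[\adj(v)w]$. Let $\Delta$ be the divisor $\det v=0$. It has class $3h-p$, and it is smooth because $v$ never has rank less than $2$.

If $v$ is invertible, normalize it to be $1$. The image is then $[w]$, and stability says that $w-t$ has rank at least $2$ for all $t$. So $\BB\smallsetminus\Delta$ maps bijectively onto $\PP^7\smallsetminus\Sigma$.

If $v$ has rank $2$, choose bases in which $v=\diag(0,1,1)$. Let $k$ be the first basis vector of $U$, and $\lambda$ the first row of $w$. Then $\adj(v)w=k\otimes\lambda$, and ii) says that $\lambda\ne0$. Thus $\cF\to\fg\otimes\oh_\NN$ is injective on every fibre, and $\mu(\Delta)\subseteq\Sigma$. The map $w$ induces
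\[
\bar w\colon\ker\lambda\to v(U)=U/\CC k,
\]
and $w-tv$ has rank one more than $\bar w-t\cdot 1$. So i) says that $\bar w$ is non-zero in \eqref{e:normal}. The automorphisms of $E$ that fix $v$ rescale $\lambda$ and add multiples of $\lambda$ to the other rows of $w$. Hence the points of $\BB$ over $[k\otimes\lambda]$ correspond bijectively to the normal directions $[\bar w]$.

Finally, the curve $(\diag(\epsilon,1,1),w)$ crosses $\Delta$ transversally and maps to the curve $[\diag(1,\epsilon,\epsilon)w]$. The derivative of the latter at $\epsilon=0$ has normal component $\bar w\ne0$. Therefore $\mu^{-1}(\Sigma)=\Delta$ as a scheme, so $\mu$ lifts to the blow-up, and the lift sends $(v,w)$ to $[\bar w]$. The lift is a bijective morphism to a smooth variety, hence an isomorphism.
\end{proof}

Comparing second cohomology groups gives $H^2(\NN,\ZZ)=\ZZ p$. The relative tangent bundle is $T_\pi=\oh(2h-p)$, and $c_1(\BB)=8h-2\Delta=2h+2p$. Hence $c_1(\NN)=3p$, and Section~\ref{s:quantum} applies to $\NN$.

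\subsection{Cohomology}\label{s:cohomology}
Put
\[
b=c_2(\cF),\qquad a=p^2-3b,\qquad \xi=p-h.
\]
On $\BB$ the Chern roots of $\cF^\vee$ are $h$ and $\xi=2h-\Delta$, so $p=h+\xi$ and $b=h\xi$. Let $\pt$ be the class of a point and $\ell\in A^5(\NN)$ the class with $p\ell=\pt$.

Transposition of matrices preserves $\Sigma$ and exchanges its two factors. It lifts to an involution of $\BB$ that fixes $h$ and $\Delta$, hence $p$ and $b$. It descends to $\NN=\Proj\bigoplus_jH^0(\BB,\oh(jp))$. Let $R\subseteq A^*(\NN)$ be the ring of invariants. Since the involution preserves Gromov-Witten invariants, $R[q]$ is closed under the quantum product.

\begin{prop}\label{p:ring}
The degree of $\NN$ is $57$, and $\int p^4b=18$. The relations
\[
p^2=a+3b,\qquad ab=0,\qquad pa^2=3\ell,\qquad pb^2=6\ell,\qquad b^3=2\,\pt
\]
hold. The first two rows of Table~\ref{tab:basis} are dual bases of $R$.
\end{prop}

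\begin{table}[ht]
\caption{Basis}\label{tab:basis}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c||c|c|c|c|c|c|c|c|c|c|}
\hline
$x$&$1$&$p$&$a$&$b$&$pa$&$pb$&$a^2$&$b^2$&$\ell$&$\pt$\\\hline
dual&$\pt$&$\ell$&$a^2/3$&$b^2/2$&$pa/3$&$pb/6$&$a/3$&$b/2$&$p$&$1$\\\hline
$\varphi(x)$&$0$&$0$&$1$&$0$&$h$&$h$&$3m$&$h^2$&$h^3/3$&$h^4/2$\\\hline
\end{tabular}
\end{table}

\begin{proof}
Count invariants in $A^*(\BB)$, first as a $\PP^1$-bundle and then as a blow-up. If $P_R$ is the Poincar\'e polynomial of $R$, then
\[
(1+t)P_R(t)=(1+t+\dots+t^7)+(t+t^2)(1+t+2t^2+t^3+t^4).
\]
So the graded pieces of $R$ have dimensions $1,1,2,2,2,1,1$.

Let $t_i=\int_\BB h^{7-i}\xi^i$. We have $h^6\Delta=h^5\Delta^2=0$ and $\int h^4\Delta^3=\deg\Sigma=6$, so $t_0,\dots,t_3$ are $1,2,4,2$. A symmetric polynomial of degree $7$ in $h$ and $\xi$ comes from $\NN$, and so vanishes. Hence $t_{7-i}=-t_i$, and
\[
(t_0,\dots,t_7)=(1,2,4,2,-2,-4,-2,-1).
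\]
Now $\int_\NN p^{6-2j}b^j=\int_\BB h(h+\xi)^{6-2j}(h\xi)^j$, which equals $57,18,6,2$ for $j=0,1,2,3$. Therefore
\[
\int p^2a^2=3,\qquad\int p^2b^2=6,\qquad\int p^2ab=\int ab^2=0.
\]
So $a,b$ is a basis of $R^2$. The class $ab$ is orthogonal to $p^2$ and $b$, so $ab=0$. It follows that $p^2a=a^2$ and $p^2b=3b^2$, and the remaining assertions are read off from these numbers.
\end{proof}

\section{Lines on $\NN$}\label{s:lines}

Let $\rho\colon\Delta\to\Sigma$ be the projection. On a fibre of $\rho$ the class $h$ vanishes and $p=-\Delta$ is the class of a line. So $\pi$ embeds the fibres as planes in $\NN$. We show that these planes account for all line invariants.

\subsection{The moduli space}

\begin{thm}\label{t:lines}
$\M_{0,0}(\NN,1)$ is the $\PP^2$-bundle over $\Sigma$ of lines in the fibres of $\rho$. In particular, it is smooth of the expected dimension $6$.
\end{thm}

\begin{proof}
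Let $f\colon C\to\NN$ be a family of stable maps of degree one over a scheme $S$. On each fibre, $f^*\cF$ is a subbundle of degree $-1$ of a trivial bundle on $\PP^1$, so it is $\oh\oplus\oh(-1)$. By base change, the direct image of $f^*\cF$ is a line bundle on $S$, and its pullback is a line subbundle of $f^*\cF$. This lifts $f$ to a map $C\to\BB$ whose composition with $\mu$ factors through $S$. The bundle $\oh(\Delta)=\oh(3h-p)$ has degree $-1$ on the fibres of $C$, so the equation of $\Delta$ vanishes identically on $C$. Thus the lift is a family of lines in fibres of $\rho$. Composition with $\pi$ is the inverse construction.
\end{proof}

\subsection{Line numbers}
For $x\in A^*(\NN)$ put $\varphi(x)=\rho_*(x|_\Delta)\in A^*(\Sigma)$.

\begin{prop}\label{p:numbers}
For all $x,y\in A^*(\NN)$,
\[
\langle x,y\rangle_1=\int_\Sigma\varphi(x)\varphi(y),\qquad
\langle b,x,y\rangle_1=\int_\Sigma h\,\varphi(x)\varphi(y).
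\]
\end{prop}

\begin{proof}
By Theorem~\ref{t:lines}, the virtual class of $\M_{0,2}(\NN,1)$ is its fundamental class, and evaluation factors through $\Delta\times_\Sigma\Delta$. The map to $\Delta\times_\Sigma\Delta$ is birational, because two distinct points of a plane lie on exactly one line. This gives the first formula. On $\Delta$ we have $b=hp-h^2$, and $h$ comes from $\Sigma$. So the integral of $b$ along the universal line is $h$, which gives the second.
\end{proof}

It remains to evaluate $\varphi$. Let $\alpha,\beta$ be the hyperplane classes of $\PP(U)$ and $\PP(U^\vee)$, and $m=\alpha\beta$. On $\Sigma$ we have $h=\alpha+\beta$ and
\[
\int h^4=6,\qquad\int h^2m=2,\qquad\int m^2=1.
\]
The Segre class of the normal bundle of $\Sigma$ is
\[
\sum_{i\ge 0}\rho_*\bigl((-\Delta)^{2+i}\bigr)=\frac{(1+h+m)^3}{(1+h)^8}=1-5h+(15h^2+3m)+\cdots.
\]
Since $\xi=2h-\Delta$, we get
\begin{equation}\label{e:segre}
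\rho_*\xi^2=1,\qquad\rho_*\xi^3=h,\qquad\rho_*\xi^4=3m-h^2.
\end{equation}
The last row of Table~\ref{tab:basis} now follows from $a=h^2-h\xi+\xi^2$, $b=h\xi$ and
\begin{gather*}
pa=h^3+\xi^3,\qquad pb=h^2\xi+h\xi^2,\qquad a^2=(h+\xi)(h^3+\xi^3),\\
b^2=h^2\xi^2,\qquad6\ell=h^3\xi^2+h^2\xi^3,\qquad2\,\pt=h^3\xi^3.
\end{gather*}

\medskip
\noindent{\em Remark.} The twelve line numbers of \cite[Theorem 5.1]{T} also involve the class $\gamma=c_2(\cE)$, which we do not need. They are obtained in the same way. On $\Delta$ the map $v$ has constant rank $2$, which gives an exact sequence
\begin{equation}\label{e:E}
0\to\bigl(U/\oh(-\alpha)\bigr)(-h)\to\cE\to\oh(\beta-\xi)\to0.
\end{equation}
Hence $\gamma=\alpha^2-\beta^2+(\alpha+2\beta)\xi$ on $\Delta$. By \eqref{e:segre}, $\varphi$ sends $\gamma$, $p\gamma$, $p^2\gamma$ to $0$, $\alpha+2\beta$, $4\alpha^2+9m+5\beta^2$. So $p^2,\gamma,b$ pair with $\pt$ to give $3,0,0$, and $p^3,p\gamma,pb$ pair with $\ell$ to give $8,3,2$. The classes $p^4,p^2\gamma,p^2b$ pair among themselves to give $603,270,180,121,81,54$.

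\section{Quantum $\mathcal D$-module of $\NN$}\label{s:qdm}

We determine quantum multiplication by $p$ on $R$, reduce the resulting differential equations to two, and pass to $X$.

\subsection{The $A$-connection}

\begin{thm}\label{t:chevalley}
We have $\langle\ell,\pt\rangle_2=1$. Besides $p*1=p$ and $p*p=a+3b$, the products by $p$ on $R$ are
\begin{align*}
p*a&=pa+3q,& p*b&=pb,\\
p*pa&=a^2+2qp,& p*pb&=3b^2+2qp,\\
p*a^2&=3\ell+3q(a+b),& p*b^2&=6\ell+q(2a+3b),\\
p*\ell&=\pt+\tfrac13q(2pa+pb)+2q^2,& p*\pt&=qa^2+2q^2p.
\end{align*}
\end{thm}

\begin{proof}
Let $T_i$ and $T^i$ be the dual bases of Table~\ref{tab:basis}. The divisor axiom gives
\[
p*x=px+\sum_{d>0}\sum_i dq^d\langle x,T_i\rangle_dT^i.
\]
A non-zero term requires $\deg x+\deg T_i=3d+5$. For $d=1$, Proposition~\ref{p:numbers} and the table give
\begin{gather*}
\langle a,\pt\rangle_1=3,\qquad\langle b,\pt\rangle_1=0,\qquad\langle pa,\ell\rangle_1=\langle pb,\ell\rangle_1=2,\\
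\langle a^2,a^2\rangle_1=9,\qquad\langle a^2,b^2\rangle_1=\langle b^2,b^2\rangle_1=6.
\end{gather*}
For $d\ge2$ there is only $n=\langle\ell,\pt\rangle_2$. This proves the formulas with $2nq^2$ in place of $2q^2$ in the last row.

To find $n$, we compute $p*p*\ell$ in two ways. Proposition~\ref{p:numbers} gives $\langle b,a,\ell\rangle_1=2$ and $\langle b,b,\ell\rangle_1=0$, so
\[
a*b=2qp,\qquad b*b=b^2.
\]
The first two rows give $p*p*a=a^2+5qp$ and $p*p*b=3b^2+2qp$. As $p*p=a+3b$, it follows that $a*a=a^2-qp$. The third row now reads
\[
3\ell=p*a*a-2qa,\qquad6\ell=p*b*b-q(2a+3b).
\]
Multiply the first equation by $b$ and the second by $a$, and use $a*b=2qp$:
\[
3\,b*\ell=2qa^2+6q^2p,\qquad3\,a*\ell=q(3b^2-a^2).
\]
Hence $3\,p*p*\ell=q(5a^2+3b^2)+18q^2p$. On the other hand, the second and fourth rows give
\[
3\,p*p*\ell=q(5a^2+3b^2)+(6+12n)q^2p.
\]
So $n=1$.
\end{proof}

\subsection{The Picard-Fuchs operator}
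Define
\begin{gather*}
P_1(x)=40x^2+46x+18,\qquad P_2(x)=93x^2+48x+9,\\
P_3(x)=38x^4+30x^3+12x^2+2x.
\end{gather*}

\begin{prop}\label{p:system}
The series $I=\widehat{y_1}$ and $S=\widehat{y_b}$ satisfy
\begin{align}
(19-27q)S&=\bigl(6D^2-qP_1(D)\bigr)I,\label{e:one}\\
\bigl(D^2+qP_2(D)\bigr)S&=\bigl(qP_3(D)-54q^2(D+1)^4\bigr)I.\label{e:two}
\end{align}
\end{prop}

\begin{proof}
Put $y=y_1$, $A=y_a$, $B=y_b$, and apply Theorem~\ref{t:qde} to the products in Theorem~\ref{t:chevalley}. We have $Dy=y_p$ and $A=D^2y-3B$. The first two rows give
\begin{align*}
y_{pa}&=DA-3qy,&y_{pb}&=DB,\\
y_{a^2}&=D^2A-q(5D+3)y,&3y_{b^2}&=D^2B-2qDy.
\end{align*}
The third row gives two expressions for $y_\ell$:
\begin{equation}\label{e:ell}
\begin{split}
18y_\ell&=6D^3A-6q(D+1)(5D+3)y-18q(A+B)\\
&=D^3B-2qD(D+1)y-3q(2A+3B).
\end{split}
\end{equation}
Equating them and substituting $A=D^2y-3B$, we find
\begin{equation}\label{e:N1}
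(19D^3-27q)B=\bigl(6D^5-qP_1(D)\bigr)y.
\end{equation}
The last row gives
\[
Dy_\ell=y_{\pt}+\tfrac13qD(2A+B),\qquad Dy_{\pt}=qD^2A-3q^2(D+1)y.
\]
Eliminate $y_{\pt}$ and insert the second line of \eqref{e:ell}. The result is
\begin{multline*}
D^5B=q(36D^2+24D+6)A+q(15D^2+24D+9)B\\
+2qD(D+1)^3y-54q^2(D+1)y.
\end{multline*}
With $A=D^2y-3B$ this becomes
\begin{equation}\label{e:N2}
\bigl(D^5+qP_2(D)\bigr)B=\bigl(qP_3(D)-54q^2(D+1)\bigr)y.
\end{equation}

By \eqref{e:twist}, twisting replaces $q$ by $D^3q$, and $q^2$ by $D^3q^2(D+1)^3$. So the twists of \eqref{e:N1} and \eqref{e:N2} are the equations \eqref{e:one} and \eqref{e:two} with $D^3$ applied to both sides. Since $p+d$ is invertible for $d>0$, it remains only to compare the coefficients of $q^p$. These agree if $19b=6p^2$ and $p^2b=0$ on $X$. Both hold, because $A^*(X)=\QQ[p]/(p^4)$, $\int_Xp^3=57$ and $\int_Xpb=18$.
\end{proof}

Eliminating $S$, we see that $I$ is annihilated by
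\begin{equation}\label{e:L}
\cL=\bigl(D^2+qP_2(D)\bigr)\,\frac1{19-27q}\,\bigl(6D^2-qP_1(D)\bigr)-qP_3(D)+54q^2(D+1)^4.
\end{equation}

\subsection{Instantons}

\begin{thm}\label{t:main}
Let $X\subseteq\NN$ be a smooth intersection of three hyperplane sections. The equation $\cL I=0$ has a unique solution
\[
I=q^p(I_0+I_1p+I_2p^2+I_3p^3)=q^p(1+O(q)),\qquad I_j\in\QQ[[q]],\quad p^4=0.
\]
With $Q=q\exp(I_1/I_0)$ we have $J_X(Q)=I/I_0$, and the instanton numbers of $X$ are given by
\[
\sum_{d>0}d\,n_d\sum_{k>0}\frac{Q^{kd}}{k^2}=57\Bigl(\frac{I_2}{I_0}-\frac{I_1^2}{2I_0^2}\Bigr).
\]
\end{thm}

\begin{proof}
The series $\widehat{J_\NN}$ is a solution by Proposition~\ref{p:system}. It is the only one, since $\cL=\frac6{19}D^4+O(q)$ and $p+d$ is invertible for $d>0$. Theorem~\ref{t:ql} gives $J_X(Q)=I/I_0$. Divide by $Q^p=q^p\exp(pI_1/I_0)$ and compare the coefficient of $p^2$ with \eqref{e:JX}.
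\end{proof}

To list the numbers, write $I=\sum u_dq^{p+d}$ and $S=\sum s_dq^{p+d}$. Then $u_{-1}=0$, $u_0=1$, $s_0=\frac6{19}p^2$. With $x=p+d-1$, equations \eqref{e:one} and \eqref{e:two} read
\begin{align*}
(x+1)^2s_d&=P_3(x)u_{d-1}-P_2(x)s_{d-1}-54x^4u_{d-2},\\
6(x+1)^2u_d&=19s_d-27s_{d-1}+P_1(x)u_{d-1}.
\end{align*}
Modulo $p^3$ the first terms are
\begin{align*}
s_1&=2p+\tfrac{98}{19}p^2,&u_1&=3+8p+\tfrac{49}{19}p^2,\\
s_2&=48+188p+\tfrac{4654}{19}p^2,&u_2&=51+146p+\tfrac{6653}{76}p^2,\\
s_3&=2268+8754p+\tfrac{205811}{19}p^2,&u_3&=1029+\tfrac{9674}{3}p+\tfrac{1680703}{684}p^2.
\end{align*}
Thus $Q=q+8q^2+154q^3+\cdots$, and the series in the theorem is
\[
147\,Q+\tfrac{6195}4Q^2+\tfrac{47596}3Q^3+\cdots.
\]
This gives the first three entries of Table~\ref{tab:numbers}. The others are further coefficients of the same series, as tabulated in \cite{T}.

\begin{table}[ht]
\caption{Instanton numbers}\label{tab:numbers}
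\begin{tabular}{|lr|lr|}
\hline
$n_1$&$147$&$n_6$&$10\,964\,412$\\
$n_2$&$756$&$n_7$&$177\,916\,032$\\
$n_3$&$5\,283$&$n_8$&$3\,091\,158\,090$\\
$n_4$&$56\,970$&$n_9$&$56\,551\,583\,952$\\
$n_5$&$738\,477$&$n_{10}$&$1\,077\,954\,415\,692$\\
\hline
\end{tabular}
\end{table}

\medskip
\noindent{\em Remark.} Put $r=19-27q$. Then
\begin{multline*}
r^3\bigl(D^2+qP_2(D)\bigr)r^{-1}=(1+93q)r^2D^2+qr(966+3726q)D\\
+q(3762+63828q+39366q^2),
\end{multline*}
and multiplying out \eqref{e:L} gives
\begin{align*}
\tfrac16r^3\cL={}&361D^4-q(13300D^4+23522D^3+18981D^2+7220D+1083)\\
&-q^2(64745D^4+368006D^3+609133D^2+412756D+102258)\\
&+q^3(172719D^4+329346D^3-321921D^2-738720D-304722)\\
&+q^4(46656D^4+841266D^3+1767825D^2+1347192D+354294)\\
&-177147q^5(D+1)^4.
\end{align*}
This is $361$ times the Picard-Fuchs operator of $X$ printed in \cite[Section 5.3]{T}.

\section{Conics on $\NN$}\label{s:conics}

We now use the blow-up to describe the Hilbert scheme of conics, and deduce that $n_1$ and $n_2$ are actual numbers of curves. For the deformation theory used here we refer to \cite[I.2]{Ko}.

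\subsection{The Hilbert scheme}
Let $H$ be the Hilbert scheme of subschemes of $\NN$ with Hilbert polynomial $2t+1$. These are plane conics, possibly reducible or double. As in \cite{T}, let $H^{0,2}$ and $H^{1,1}$ be the closures of the loci of smooth conics on which $\cE$ splits as $\oh^2\oplus\oh(-2)$ and $\oh\oplus\oh(-1)^2$, respectively. Let $\Sigma_0\subseteq\Sigma$ be the smooth divisor $\lambda(k)=0$.

\begin{thm}\label{t:conics}
We have $H=H^{0,2}\cup H^{1,1}$, and both parts are smooth of dimension $9$. The scheme $H^{0,2}$ is the $\PP^5$-bundle over $\Sigma$ of conics in the fibres of $\rho$. It meets $H^{1,1}$ transversally, along the restriction of this bundle to $\Sigma_0$.
\end{thm}

\begin{proof}
Let $Z$ be the $\PP^5$-bundle, and $Z_0$ its restriction to $\Sigma_0$. For every conic $C$ we have $\chi(\cF_C)=0$. The normal bundle $N_{C/\NN}$ has rank $5$ and degree $4$, so $\chi(N_{C/\NN})=9$.

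\smallskip
\emph{The subscheme $Z$.} A non-zero section of $\cF_C$ is a constant vector $x\in\fg$. It lifts $C$ to $\mu^{-1}([x])$, which must then be a fibre of $\rho$. Conversely, if $C$ lies in this fibre, then $\cF_C/\oh_Cx=\oh_C(-1)$, so $H^0(\cF_C)=\CC x$. Hence $Z\to H$ is injective, with image the locus where $H^0(\cF_C)\ne0$.

A tangent vector of $Z$ that dies in $H$ gives a section $x+\epsilon x'$ of $\cF_C\otimes\CC[\epsilon]$. Then $x'\in\CC x$, so the vector is tangent to a fibre $\PP^5$, and is zero. Thus $Z\to H$ is a closed embedding. By \eqref{e:E}, the smooth conics in $Z$ have $\cE_C\simeq\oh^2\oplus\oh(-2)$.

\smallskip
\emph{Conics outside $Z$.} Here $H^1(\cF_C)=0$. The differential of the quotient map makes $T\NN$ a quotient of $\cF^\vee\otimes\cE\otimes U^\vee$. Moreover, $\cF^\vee$ is globally generated, and $\cE$ is a quotient of $\cF\otimes U$. So $T\NN$ is a quotient of a sum of copies of $\cF$, and $H^1(T\NN_C)=0$. The cokernel of $T\NN_C\to N_{C/\NN}$ is $\mathcal Ext^1(\Omega_C,\oh_C)$, a quotient of $\oh_C(2)$. Hence $H^1(N_{C/\NN})=0$, and $H$ is smooth of dimension $9$ at $C$.

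Since $H^1(T\NN_C)=0$, the embedding of $C$ extends to a smoothing of $C$. So smooth conics are dense in $H\smallsetminus Z$. On such a conic $\cF_C\simeq\oh(-1)^2$. As $\cE_C$ is a quotient of $\cF_C\otimes U$ and a subbundle of a trivial bundle, it is $\oh\oplus\oh(-1)^2$. Therefore $H^{0,2}=Z$, and $H^{1,1}$ is the closure of $H\smallsetminus Z$.

\smallskip
\emph{Obstructions along $Z$.} Let $C$ lie in a fibre of $\rho$. There are exact sequences
\begin{gather*}
0\to T_\pi|_C\to N_{C/\BB}\to N_{C/\NN}\to0,\\
0\to N_{C/\Delta}\to N_{C/\BB}\to\oh(\Delta)|_C\to0.
\end{gather*}
The bundle $N_{C/\Delta}$ is an extension of $\oh_C^4$ by $\oh_C(2)$, so its $H^1$ vanishes. Hence $H^1(N_{C/\NN})$ is the cokernel of
\[
H^1(T_\pi|_C)\to H^1(\oh(\Delta)|_C).
\]
Both spaces are isomorphic to $H^1(\oh_C(-1))\simeq\CC$. The map is induced by the natural map $T_\pi|_\Delta\to\oh(\Delta)|_\Delta$, which is a section $\sigma$ of $\oh_\Delta(h)$, that is, of $\oh_\Sigma(1,1)$. It is non-zero because $\Delta\to\NN$ is generically finite of degree three, and it is invariant under $SL(U)$. So $\sigma$ is the equation $\lambda(k)$ of $\Sigma_0$.

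The same sequences exist for the universal conic over $Z$. Thus the first direct image of its normal bundle is locally isomorphic to $\oh_Z/(\sigma)$. In particular, $H$ is smooth and coincides with $Z$ near every point of $Z\smallsetminus Z_0$.

\smallskip
\emph{The local equation.} At a point of $Z_0$ we have $h^0(N_{C/\NN})=10$ and $h^1(N_{C/\NN})=1$. So $H$ is locally defined by one equation in a smooth germ of dimension $10$. It contains the smooth hypersurface $Z=\{z_1=0\}$, so the equation has the form $z_1z_2$. Consequently
\[
\Omega_H|_Z\simeq\oh_Z^9\oplus\oh_Z/(z_2).
\]
On the other hand, the cohomology of the universal normal bundle is computed locally by a map $\oh_Z^{10}\to\oh_Z$ with cokernel $\oh_Z/(\sigma)$. The sheaf $\Omega_H|_Z$ is the cokernel of the transposed map. Comparing Fitting ideals, we get $(z_2)=(\sigma)$ in $\oh_Z$. As $Z_0$ is smooth, $z_1$ and $z_2$ are part of a coordinate system. So $H^{1,1}$ is the smooth branch $z_2=0$, and it meets $Z$ transversally in $Z_0$.
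\end{proof}

This contains \cite[Theorem 6.1]{T}, and confirms the expectation stated in Remark~1 of Section~6.1 there.

\subsection{Lines and conics on the Calabi-Yau threefold}

\begin{cor}
A general $X$ contains exactly $147$ lines and $756$ conics. The conics are smooth and do not belong to $H^{0,2}$.
\end{cor}

\begin{proof}
Linear forms generate the bundles with fibres $H^0(\oh_C(1))^{\oplus 3}$. These have rank $6$ on the space of lines and rank $9$ on $H$. By Bertini's theorem, the schemes of lines and conics on $X$ are finite and reduced, and avoid any given subset of smaller dimension. So the conics are smooth, and all these curves have normal bundle $\oh(-1)^2$ in $X$. The double covers of each line contribute $1/8$ to $N_2$ \cite[Section 9.2]{CK}. Hence $n_1$ and $n_2$ count the lines and the conics.

If $X$ contained a conic in a fibre of $\rho$, it would contain the whole plane. This imposes $9$ conditions on $X$, while the planes form a family of dimension $4$.
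\end{proof}

\end{document}
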